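\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ol}{\overline}

\title{An elementary count of abelian extensions\\ by multiple invariants}
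\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gundlach's theorem on the number of abelian extensions of a number field whose basic invariants are bounded or fixed. Twisting by explicit Kummer characters reduces the problem to counting ideals in a ray class. The proof uses no class field theory, no $L$-functions, and no Tauberian theorem, and it comes with a power-saving error term.
\end{abstract}

\section{Introduction}

Let $K$ be a number field and let $G$ be an abelian group of finite order $n$.

In \cite{Gun22}, Gundlach sorts the tamely ramified primes of an \'etale $G$-extension $L|K$ into finitely many \emph{ramification types}. Multiplying the norms of the primes of each type produces the \emph{basic invariants} $\inv_1(L),\dots,\inv_m(L)$. (See Definition~\ref{type-def}.) Extending a question of Ellenberg and Venkatesh \cite{EV05}, he proposes a version of Malle's conjecture \cite{Mal04} in which these invariants are constrained separately, and he proves it for abelian groups. Nonabelian cases over $\Q$ are treated in \cite{ST24}, \cite{HZ25}, and \cite{Han26}.

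We give a new proof of his theorem, in the following form. Put $\eta=1/\max(3,[K(\mu_n):\Q])$.

\begin{theorem}\label{main}
Fix a set $T\subseteq\{1,\dots,m\}$ and integers $x_i\geq1$ for $i\in T$. Given real numbers $X_i\geq1$ for $i\notin T$, let
\[
N(X)=\sum_{\substack{\textnormal{$G$-ext. }L|K:\\ \inv_i(L)=x_i\ \forall i\in T\\ \inv_i(L)\leq X_i\ \forall i\notin T}}\frac1{\#\Aut(L)}.
\]
Then, for some constant $C\geq0$,
\[
N(X)=\Big(C+O\Big(\sum_{i\notin T}X_i^{-\eta}\Big)\Big)\prod_{i\notin T}X_i.
\]
We have $C>0$ unless $N(X)=0$ for all $X$. In particular, $C>0$ when $T=\emptyset$.
\end{theorem}

Letting the $X_i$ go to $\infty$, at arbitrary relative speeds, gives Heuristics 1.2 and 1.3 of \cite{Gun22} for $G$ and $K$. This is \cite[Theorem 1.4]{Gun22}.

The proof in \cite{Gun22}, which is the only earlier one known to us, uses the method of Wright \cite{Wri89} and Wood \cite{Woo10}. Class field theory and a character sum over the $S$-unit obstruction express the generating series as a sum of Euler products. A Hilbert symbol computation compares these with Artin $L$-functions. A Tauberian theorem in several variables, derived from the Wiener--Ikehara theorem, gives one main term for each product, and a further argument shows that the main terms do not cancel. The related results in \cite{AO21}, \cite{DY22}, and \cite{AB26} also rest on the analytic continuation of generating series. (In \cite{AB26}, this leads to power savings as well.)

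We avoid all of these steps by never computing the obstruction. In section~\ref{invariants-section}, we record the ramification of an extension in a tuple of ideals, whose norms are essentially the basic invariants. In section~\ref{sieve-section}, we count the tuples in a ray class by a squarefree sieve. In section~\ref{twist-section}, we show with an explicit twist that tuples in the same ray class belong to equally many extensions. There is no need to know how many, or for which classes the number is nonzero. Indeed, as we see in section~\ref{count-section}, this already makes $N(X)$ a finite sum of ideal counts, each with a positive main term.

Besides Hensel's lemma and basic ramification theory, we use two classical results from the geometry of numbers: Hermite's finiteness theorem and the count of ideals in a ray class (Theorems~\ref{hermite} and~\ref{weber}). From \cite{Gun22}, we take only the definitions.

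The work closest in method comes from Galois module theory. Recording tame ramification by squarefree ideals in a product of cyclotomic extensions of $K$ is an idea of McCulloh \cite{McC87}. In \cite{Agb12}, Agboola, building on Foster's thesis \cite{Fos87}, counts tame abelian extensions with a given Galois module class by distributing such ideals over ray classes, using $L$-functions and a Tauberian theorem. Our twist is the usual corestriction of Kummer characters, written out by hand. It plays the role that the transpose of the Stickelberger map has in those papers. Kummer theory is also used in \cite{CDO02} to count cyclic extensions of prime degree. In \cite{Bon25}, Bongiorno obtains multi-height asymptotics for split toric stacks over $\Q$ by counting lattice points on a torsor. He mentions abelian extensions as a nonsplit case, for which he credits the construction of the torsor to Santens.

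\paragraph{Notation} We write $G$ additively, put $\Gamma=\Gal(\ol K|K)$, and let $\mu_e\subset\ol K$ be the group of $e$-th roots of unity. Since $G$ is abelian, the isomorphism classes of $G$-extensions correspond to the elements of the group $\Hom(\Gamma,G)$ of continuous homomorphisms, and each extension has $n$ automorphisms. Above every prime $\p$ of $K$, we fix a prime $\ol\p$ of $\ol K$, with inertia and decomposition groups $I_\p\subseteq D_\p\subseteq\Gamma$. Its valuation $v_\p$ is normalized by $v_\p(K^\times)=\Z$, and we also apply it to ideals of finite extensions of $K$. The absolute norm is $\Nm$. Implied constants may depend on all fixed data, but not on the $X_i$.

\section{Invariants}\label{invariants-section}

For abelian $G$, the definitions in \cite[section 2]{Gun22} read as follows.

\begin{definition}\label{type-def}
A \emph{ramification type} is a $\Gamma$-orbit $[I,\gamma]$ of pairs consisting of a cyclic subgroup $I\subseteq G$ and an isomorphism $\gamma:I\to\mu_e$, where $e=\#I$ and $\Gamma$ acts through $\mu_e$.

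Let $f\in\Hom(\Gamma,G)$ be at most tamely ramified at $\p$, and let $\Pi$ be a uniformizer at $\ol\p$ of the field fixed by $\ker(f)$. The \emph{type of $f$ at $\p$} is $[f(I_\p),\gamma]$, where
\[
\gamma(f(\tau))\equiv\tau(\Pi)/\Pi\mod\ol\p\qquad\textnormal{for }\tau\in I_\p.
\]
Number the types with $I\neq0$ from $1$ to $m$. Then, $\inv_i(f)$ is the product of $\Nm(\p)$ over the primes $\p$ at which $f$ is tamely ramified of the $i$-th type.
\end{definition}

Tameness and the type at $\p$ can be read off from the completion, so they only depend on $f|_{D_\p}$.

Let $M=\Hom(\mu_n,G)$ and $M'=M\setminus\{0\}$, with the right action $\lambda\sigma=\lambda\circ\sigma$ of $\Gamma$. The formula $\lambda(\zeta)=\gamma^{-1}(\zeta^{n/e})$ defines a bijection between the pairs $(I,\gamma)$ and the elements $\lambda$ of $M$, under which the ramification types become the $\Gamma$-orbits. Choose $\lambda_i\in M'$ of the $i$-th type, let $e_i$ be the size of its image, and put $K_i=K(\mu_{e_i})$. The stabilizer of $\lambda_i$ is $\Gal(\ol K|K_i)$.

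For $\p\nmid n$, let $\varpi$ be an $n$-th root of a uniformizer of $K$ at $\p$, and consider the tame character
\[
t_\p:I_\p\to\mu_n,\qquad t_\p(\tau)=\tau(\varpi)/\varpi.
\]
It is a homomorphism because $I_\p$ fixes $\mu_n$, and it is surjective because $K(\varpi)|K$ is totally ramified of degree $n$ at $\p$. If $x\in\ol K^\times$ has valuation $v_\p(x)=k/n$ with $k\in\Z$, then $x/\varpi^k$ is a unit at $\ol\p$, whose residue is fixed by $I_\p$. Hence,
\begin{equation}\label{tame}
\tau(x)/x\equiv t_\p(\tau)^k\mod\ol\p\qquad\textnormal{for }\tau\in I_\p.
\end{equation}
Recall also that the elements of $\mu_n$ are distinct modulo $\ol\p$. The next lemma is standard.

\begin{lemma}\label{residue-lemma}
Let $\p\nmid n$ and $f\in\Hom(\Gamma,G)$. There is a unique $r_\p(f)\in M$ with $f|_{I_\p}=r_\p(f)\circ t_\p$. It is additive in $f$, it is fixed by $D_\p$, and its $\Gamma$-orbit is the type of $f$ at $\p$.
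\end{lemma}
\begin{proof}
As $\p\nmid n$, the ramification is at most tame. In the notation of Definition~\ref{type-def}, we have $v_\p(\Pi)=1/e$, so \eqref{tame} gives $\gamma(f(\tau))=t_\p(\tau)^{n/e}$. We can thus take for $r_\p(f)$ the element corresponding to $(f(I_\p),\gamma)$. Uniqueness, and hence additivity, follow from the surjectivity of $t_\p$. For $\sigma\in D_\p$, we have $t_\p(\sigma\tau\sigma^{-1})=\sigma(t_\p(\tau))$ because $\sigma^{-1}(\varpi)\in\mu_n\varpi$. Since $f(\sigma\tau\sigma^{-1})=f(\tau)$, it follows that $r_\p(f)\sigma=r_\p(f)$.
\end{proof}

From now on, fix a positive integer $q$ divisible by $n^3$. Let $u_i(f)$ be the factor of $\inv_i(f)$ contributed by the primes $\p\mid q$. We encode the ramification at the other primes in ideals.

\begin{definition}
A \emph{tuple} is a list $\fa=(\fa_1,\dots,\fa_m)$ in which $\fa_i$ is a nonzero integral ideal of $K_i$ prime to $q$. We call $\fa$ \emph{squarefree} if the ideal $\prod_i\Nm_{K_i|K}(\fa_i)$ of $K$ is squarefree.

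For any tuple $\fa$ and any $\lambda=\lambda_i\sigma\in M'$, put $\fa_\lambda=\sigma^{-1}(\fa_i)$. Let
\[
H(\fa)=\Big\{f\in\Hom(\Gamma,G)\ \Big|\ r_\p(f)=\sum_{\lambda\in M'}v_\p(\fa_\lambda)\,\lambda\ \textnormal{ for all }\p\nmid q\Big\}.
\]
\end{definition}

The ideal $\fa_\lambda$ is well-defined since the stabilizer of $\lambda_i$ fixes $K_i$. The numbers $v_\p(\fa_\lambda)$ are integers since $\p$ is unramified in $K_i$.

\begin{example}
Let $K=\Q$, $G=\Z/3\Z$, and $q=27$. Then, $m=1$ and $K_1=\Q(\mu_3)$. For $p\equiv1\bmod 3$, the two primes of $K_1$ above $p$ stand for the two nonzero homomorphisms $I_p\to G$. A prime $p\equiv2\bmod3$ can neither ramify in a $G$-extension nor divide a squarefree norm from $K_1$.
\end{example}

\begin{theorem}[Hermite; see {\cite[Theorem III.2.13]{Neu99}}]\label{hermite}
A number field has only finitely many extensions of a given degree that are unramified outside a given finite set of primes.
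\end{theorem}

The elements of $H(\fa)$ are unramified at all primes not dividing $q\prod_i\Nm(\fa_i)$, so every set $H(\fa)$ is finite. It may be empty.

\begin{lemma}\label{ideal-lemma}
Every $f\in\Hom(\Gamma,G)$ lies in $H(\fa)$ for exactly one squarefree tuple $\fa$. For this tuple,
\[
\inv_i(f)=u_i(f)\Nm(\fa_i)\qquad\textnormal{for }i=1,\dots,m.
\]
\end{lemma}
\begin{proof}
We work above one prime $\p\nmid q$ at a time. The number $v_\p(\fa_{\lambda_i\sigma})$ is the exponent in $\fa_i$ of the prime below $\sigma(\ol\p)$. The primes of $K_i$ above $\p$ correspond in this way to the double cosets $\Gal(\ol K|K_i)\sigma D_\p$, that is, to the $D_\p$-orbits in $\lambda_i\Gamma$. Choosing the part of $\fa$ above $\p$ therefore amounts to choosing an arbitrary $D_\p$-invariant function
\[
w:M'\to\Z_{\geq0},\qquad w(\lambda)=v_\p(\fa_\lambda).
\]
The exponent of $\p$ in $\Nm_{K_i|K}(\fa_i)$ is the sum of $w$ over $\lambda_i\Gamma$. Hence, the squarefree choices are $w=0$ and the indicator functions of the single points of $M'$ fixed by $D_\p$. As $r_\p(f)$ is fixed by $D_\p$, exactly one of these satisfies $\sum_\lambda w(\lambda)\lambda=r_\p(f)$, and it is $w=0$ for almost all $\p$. For this choice, $\p$ divides $\Nm_{K_i|K}(\fa_i)$ if and only if $r_\p(f)\in\lambda_i\Gamma$, which means that $f$ has the $i$-th type at $\p$.
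\end{proof}

\section{A squarefree sieve}\label{sieve-section}

Two fractional ideals of a number field, both prime to $q$, lie in the same \emph{ray class} if their quotient has a generator $a\equiv1\bmod q$. The congruence means that $v(a-1)\geq v(q)$ for the valuation $v$ at each prime dividing $q$. The following theorem, which goes back to Dedekind and Weber, is proved by counting lattice points in an expanding domain.

\begin{theorem}[see {\cite[Chapter VI, \S1 and \S3, Theorem 3]{Lan94}}]\label{weber}
The ray classes of a number field $F$ form a finite group. There is a constant $\rho_F>0$ such that, for $Y\geq1$, each class contains $\rho_FY+O(Y^{1-1/[F:\Q]})$ integral ideals of norm at most $Y$.
\end{theorem}

For tuples $\fa$ and $\fc$, write $\fa\sim\fc$ if $\fa_i$ and $\fc_i$ lie in the same ray class for every $i$. Let $\A_T$ be the multiplicative monoid of tuples with $\fa_i=(1)$ for all $i\in T$. In the rest of this section, $i$ runs over the indices outside $T$.

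\begin{lemma}\label{sieve-lemma}
There is a constant $\kappa>0$ such that for all $\fc\in\A_T$ and all real numbers $X_i>0$,
\[
\#\{\fa\in\A_T\textnormal{ squarefree}\mid\fa\sim\fc,\ \Nm(\fa_i)\leq X_i\ \forall i\}
=\Big(\kappa+O\Big(\sum_iX_i^{-\eta}\Big)\Big)\prod_iX_i.
\]
\end{lemma}
\begin{proof}
The number of integral ideals of norm at most $Y$ in a ray class of $K_i$ is both $O(Y)$ and $\rho_{K_i}Y+O(Y^{1-\eta})$. This holds for all $Y>0$, the number being zero for $Y<1$. We multiply these counts and replace one factor at a time by its main term. With $\rho=\prod_i\rho_{K_i}$, we find that each class contains
\begin{equation}\label{all-tuples}
\Big(\rho+O\Big(\sum_iY_i^{-\eta}\Big)\Big)\prod_iY_i
\end{equation}
tuples $\fd\in\A_T$ with $\Nm(\fd_i)\leq Y_i$ for all $i$, uniformly in $Y_i>0$.

Let $\fP$ run over the disjoint union of the sets of primes of the fields $K_i$ that do not divide $q$. Introduce a variable $z_\fP$ for each $\fP$, so that the tuples $\fb\in\A_T$ correspond to the monomials $z^\fb$. Define integers $g(\fb)$ by the formal expansion
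\[
\sum_{\fb\in\A_T} g(\fb)z^\fb=\prod_{\p\nmid q}E_\p,\qquad
E_\p=\Big(1+\sum_{\substack{\fP\mid\p:\\\Nm(\fP)=\Nm(\p)}}z_\fP\Big)\prod_{\fP\mid\p}(1-z_\fP).
\]
Multiplying by $\sum_\fd z^\fd=\prod_\fP(1-z_\fP)^{-1}$ leaves the sum of $z^\fa$ over the squarefree tuples. Thus, $\sum_{\fb\fd=\fa}g(\fb)$ is $1$ if $\fa$ is squarefree and $0$ otherwise.

Put $\Nm(\fb)=\prod_i\Nm(\fb_i)$. The terms of norm $\Nm(\p)$ in $E_\p$ cancel, so $E_\p-1$ is a sum of boundedly many terms $\pm z^\fb$ with $\Nm(\fb)\geq\Nm(\p)^2$. Since $\eta<1/2$, it follows that
\[
\sum_\fb\frac{|g(\fb)|}{\Nm(\fb)^{1-\eta}}=\prod_{\p\nmid q}\big(1+O(\Nm(\p)^{-2+2\eta})\big)<\infty.
\]
For each $\fb$, apply \eqref{all-tuples} to the class of $\fc\fb^{-1}$ with $Y_i=X_i/\Nm(\fb_i)$. The number to be computed becomes
\[
\sum_\fb\frac{g(\fb)}{\Nm(\fb)}\Big(\rho+O\Big(\Nm(\fb)^\eta\sum_iX_i^{-\eta}\Big)\Big)\prod_iX_i.
\]
This is the claim, with $\kappa=\rho\sum_\fb g(\fb)/\Nm(\fb)$. The last sum is the value of $\prod_\p E_\p$ at $z_\fP=1/\Nm(\fP)$, an absolutely convergent product of positive numbers. Hence, $\kappa>0$.
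\end{proof}

\section{Twists}\label{twist-section}

The following lemma takes the place of class field theory.

\begin{lemma}\label{twist-lemma}
For any tuples $\fa\sim\fc$, there is a homomorphism $h\in\Hom(\Gamma,G)$ such that:
\begin{enumerate}[label=\alph*)]
\item We have $H(\fa)=H(\fc)+h$.
\item We have $h|_{D_\p}=0$ for all $\p\mid q$. In particular, $u_i(f+h)=u_i(f)$ for all $f$ and $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\fa_i=a_i\fc_i$ with $a_i\in K_i^\times$ and $a_i\equiv1\bmod q$. For $\lambda=\lambda_i\sigma\in M'$, put $a_\lambda=\sigma^{-1}(a_i)$. Then, $a_\lambda\equiv1\bmod q$ and $\tau(a_{\lambda\tau})=a_\lambda$ for all $\tau\in\Gamma$. Choose an $n$-th root $\alpha_\lambda\in\ol K$ of each $a_\lambda$ and define
\[
h(\tau)=\sum_{\lambda\in M'}\lambda(c_\lambda(\tau)),\qquad\textnormal{where}\quad c_\lambda(\tau)=\frac{\tau(\alpha_{\lambda\tau})}{\alpha_\lambda}\in\mu_n.
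\]
This map is locally constant. We have $c_\lambda(\sigma\tau)=c_\lambda(\sigma)\cdot\sigma(c_{\lambda\sigma}(\tau))$, so
\[
h(\sigma\tau)=h(\sigma)+\sum_{\lambda\in M'}(\lambda\sigma)(c_{\lambda\sigma}(\tau))=h(\sigma)+h(\tau).
\]
Moreover, $h$ does not depend on the choice of roots: Multiplying each $\alpha_\lambda$ by some $\zeta_\lambda\in\mu_n$ changes $h(\tau)$ by $\sum_\lambda(\lambda\tau)(\zeta_{\lambda\tau})-\sum_\lambda\lambda(\zeta_\lambda)=0$.

For a), let $\p\nmid q$ and $\tau\in I_\p$. Then, $\lambda\tau=\lambda$, and \eqref{tame} applied to $x=\alpha_\lambda$ gives $c_\lambda(\tau)=t_\p(\tau)^{v_\p(a_\lambda)}$. Therefore,
\[
r_\p(h)=\sum_{\lambda\in M'}v_\p(a_\lambda)\,\lambda=\sum_{\lambda\in M'}v_\p(\fa_\lambda)\,\lambda-\sum_{\lambda\in M'}v_\p(\fc_\lambda)\,\lambda,
\]
and a) follows from the additivity of $r_\p$.

For b), let $\p\mid q$. Since $n^3\mid q$, we have $v_\p(a_\lambda-1)\geq v_\p(q)>2v_\p(n)$. By Hensel's lemma, applied in the completion at $\ol\p$ of a splitting field, the polynomial $Z^n-a_\lambda$ has exactly one root $\alpha$ with $v_\p(\alpha-1)>v_\p(n)$. We may compute $h$ using these roots as the $\alpha_\lambda$. Any $\tau\in D_\p$ preserves $v_\p$, so $\tau(\alpha_{\lambda\tau})$ is again such a root of $Z^n-a_\lambda$ and must equal $\alpha_\lambda$. Hence, $c_\lambda(\tau)=1$ for all $\lambda$, and $h(\tau)=0$.
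\end{proof}

\section{Counting extensions}\label{count-section}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $q=n^3\prod_{i\in T}x_i$. For $i\in T$, the norm $\Nm(\fa_i)$ is then prime to $x_i$, so the equation $u_i(f)\Nm(\fa_i)=x_i$ is equivalent to $\fa_i=(1)$ and $u_i(f)=x_i$. By Lemma~\ref{ideal-lemma}, $nN(X)$ is therefore the number of pairs $(\fa,f)$ with $\fa\in\A_T$ squarefree, $f\in H(\fa)$, and
\[
u_i(f)=x_i\quad\textnormal{for }i\in T,\qquad\qquad u_i(f)\Nm(\fa_i)\leq X_i\quad\textnormal{for }i\notin T.
\]
Let $R\subseteq\A_T$ be a set of representatives for the finitely many classes under $\sim$. If $\fa\sim\fc\in R$, then Lemma~\ref{twist-lemma} provides a bijection $H(\fc)\to H(\fa)$ that preserves every $u_i$. Hence,
\begin{equation}\label{exact}
nN(X)=\sum_{\fc\in R}\ \sum_{\substack{f\in H(\fc):\\u_i(f)=x_i\ \forall i\in T}}
\#\Big\{\fa\in\A_T\textnormal{ squarefree}\ \Big|\ \fa\sim\fc,\ \Nm(\fa_i)\leq\frac{X_i}{u_i(f)}\ \forall i\notin T\Big\}.
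\end{equation}
The set of pairs $(\fc,f)$ in this sum is finite and independent of $X$. Applying Lemma~\ref{sieve-lemma} to each summand gives the asymptotic formula, with
\[
C=\frac\kappa n\sum_{(\fc,f)}\ \prod_{i\notin T}\frac1{u_i(f)}.
\]
If there is at least one pair $(\fc,f)$, then $C>0$. If there is none, then \eqref{exact} shows that $N(X)=0$ for all $X$. The latter is impossible for $T=\emptyset$, because all invariants of the zero homomorphism are $1$.
\end{proof}

The same argument counts fields. (Compare \cite[Remark 6.6]{Gun22}.)

\begin{remark}
Theorem~\ref{main} remains true, possibly with a different constant $C$, if the sum defining $N(X)$ is restricted to fields $L$.
\end{remark}
\begin{proof}
Fields correspond to surjective homomorphisms. Let $G_0\subseteq G$ be generated by the images of the $\lambda_i$ with $i\notin T$. For $\fa\sim\fc$ in $\A_T$, we can take $a_i=1$ for all $i\in T$ in the proof of Lemma~\ref{twist-lemma}, and then $h$ has values in $G_0$. If $f\in H(\fc)$ is not surjective modulo $G_0$, then $f+h$ is never surjective. If $f$ is surjective modulo $G_0$, and $\fa$ is squarefree with $\fa_i\neq(1)$ for all $i\notin T$, then $f+h$ is surjective, because the image of each such $\lambda_i$ is one of its inertia groups. The tuples with $\fa_j=(1)$ for a given $j\notin T$ contribute only $O(X_j^{-1}\prod_{i\notin T}X_i)$. It thus suffices to restrict \eqref{exact} to those $f$ that are surjective modulo $G_0$. For $T=\emptyset$, we have $G_0=G$, so $C$ is unchanged.
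\end{proof}

\end{document}
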